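\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{mathtools}

\newtheorem{theo}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem*{notations}{Notations}
\theoremstyle{definition}
\newtheorem{defi}[lemma]{Definition}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}^{N-1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\EEE}{\mathcal{E}}
\newcommand{\HHH}{\mathcal{H}}
\newcommand{\MMM}{\mathcal{M}}
\newcommand{\NNN}{\mathcal{N}}
\newcommand{\TTT}{\mathcal{T}}
\newcommand{\YYY}{\mathcal{Y}}
\newcommand{\ZZZ}{\mathcal{Z}}
\newcommand{\tZZZ}{\widetilde{\mathcal{Z}}}
\newcommand{\tQ}{\widetilde{Q}}
\newcommand{\hdot}{\dot{H}^1}
\newcommand{\hdual}{\dot{H}^{-1}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\EMPH}[1]{\medskip\noindent\textit{#1}.}
\numberwithin{equation}{section}

\title[A short proof of rigidity for critical waves]{A short proof of the rigidity of nonradial critical waves with the compactness property}
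\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Duyckaerts, Kenig and Merle proved that a solution of the focusing energy-critical wave equation in dimension $3$, $4$ or $5$ whose trajectory is precompact modulo scaling and translations is a solitary wave, provided one of its two asymptotic profiles is nondegenerate. We give a short proof of this theorem. The equation is linearized once, outside a wave cone and in the frame that moves with the soliton. Exterior energy removes the exponential modes, the conservation laws remove the dispersive part, and nondegeneracy removes the kernel. The proof needs no modulation theory and no Lorentz transform of the solution.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
The subject of this note is the focusing wave equation with energy-critical exponent,
\begin{equation}
\label{CP}
\left\{
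\begin{gathered}
\partial_t^2u-\Delta u=F(u):=|u|^{p-1}u,\qquad p=\frac{N+2}{N-2},\\
\vec u(0)\in \HHH:=\hdot(\RR^N)\times L^2(\RR^N),
\end{gathered}\right.
\end{equation}
where $N\in\{3,4,5\}$, $u$ is real-valued and $\vec u=(u,\partial_tu)$. Each initial datum generates a unique maximal solution, defined on an interval $(T_-(u),T_+(u))$. Its energy and momentum,
$$E[u]=\frac12\int(\partial_tu)^2+J(u),\qquad P[u]=\int\partial_tu\,\nabla u,$$
do not depend on time. Here
$$J(f)=\frac12\int|\nabla f|^2-\frac1{p+1}\int|f|^{p+1}.$$

Let $\Sigma$ be the set of nonzero critical points of $J$ on $\hdot$, that is, of nonzero solutions of $-\Delta Q=F(Q)$. Besides the positive ground state $W$, it contains sign-changing functions of arbitrarily high energy \cite{Ding86,dPMPP11}. For $\ell\in\RR^N$ with $|\ell|<1$, put $\gamma=(1-|\ell|^2)^{-1/2}$, and let $\Gamma$ be the linear map that multiplies $\ell$ by $\gamma$ and fixes $\ell^\perp$ pointwise. Each $Q\in\Sigma$ gives rise to the solitary wave
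$$Q_\ell(t,x)=Q\big(\Gamma(x-t\ell)\big).$$

Along a suitable sequence of times, a solution that stays bounded in $\HHH$ splits into solitary waves and radiation \cite{DJKM17}. A first result in this direction was obtained in \cite{DKM15} by studying the following class of solutions.

\begin{defi}
A maximal solution $u$ of \eqref{CP} has the \emph{compactness property} if, for some functions $\lambda(t)>0$ and $x(t)\in\RR^N$, the pairs
$$\Big(\lambda(t)^{\frac N2-1}u\big(t,x(t)+\lambda(t)\,\cdot\big),\ \lambda(t)^{\frac N2}\partial_tu\big(t,x(t)+\lambda(t)\,\cdot\big)\Big),\quad T_-(u)<t<T_+(u),$$
form a precompact subset of $\HHH$.
\end{defi}

Duyckaerts, Kenig and Merle conjectured that every nonzero solution of this kind is a solitary wave, and proved it in the radial case \cite{DKM11}. For general solutions they obtained the following result, which defines the objects appearing in Theorem \ref{T:main}.

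\begin{prop}[{\cite[Proposition 1.8 and Remark 1.9]{DKM15}}]
\label{P:profiles}
Let $u\neq0$ have the compactness property. Then $E[u]>0$, and $\ell=-P[u]/E[u]$ satisfies $|\ell|<1$. For each sign $\pm$ there are $Q^\pm\in\Sigma$ and times $t_n^\pm\to T_\pm(u)$ such that the solutions
$$u_n^\pm(t,x)=\lambda(t_n^\pm)^{\frac N2-1}u\big(t_n^\pm+\lambda(t_n^\pm)t,\ x(t_n^\pm)+\lambda(t_n^\pm)x\big)$$
satisfy $\vec u_n^{\,\pm}(0)\to\vec Q^\pm_\ell(0)$ in $\HHH$.
\end{prop}

Let $\MMM$ be the group of transformations of $\hdot$ generated by the translations, the orthogonal changes of variable, the dilations $f\mapsto\lambda^{N/2-1}f(\lambda\,\cdot)$ and the Kelvin transform $\TTT f(x)=|x|^{2-N}f(x/|x|^2)$. For $Q\in\Sigma$, set
$$L_Q=-\Delta-p|Q|^{p-1},\qquad \ZZZ_Q=\big\{f\in\hdot:\ L_Qf=0\big\}.$$
The infinitesimal action of $\MMM$ on $Q$ produces the functions
\begin{equation}
\label{generators}
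\begin{gathered}
\partial_jQ,\qquad (x_j\partial_k-x_k\partial_j)Q,\qquad \tfrac{N-2}{2}Q+x\cdot\nabla Q,\\
(2-N)x_jQ+|x|^2\partial_jQ-2x_j\,x\cdot\nabla Q\qquad(1\le j,k\le N),
\end{gathered}
\end{equation}
whose linear span we call $\tZZZ_Q$. One says that $Q$ is \emph{nondegenerate} if
\begin{equation}
\label{ND}
\ZZZ_Q=\tZZZ_Q.
\end{equation}
This holds for $W$, and for sign-changing examples \cite{MuWe15}. Our purpose is to give a short proof of the main theorem of \cite{DKM16}.

\begin{theo}[Duyckaerts, Kenig, Merle]
\label{T:main}
Let $u\neq0$ be a solution of \eqref{CP} with the compactness property, and let $\ell$, $Q^+$, $Q^-$ be as in Proposition \ref{P:profiles}. If at least one of $Q^+$, $Q^-$ is nondegenerate, then $u=Q_\ell$ for some $Q\in\Sigma$.
\end{theo}

It is an immediate consequence of a local statement in which compactness plays no role.

\begin{theo}
\label{T:local}
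Let $|\ell|<1$ and let $Q\in\Sigma$ be nondegenerate. There is $\delta>0$ such that every maximal solution $u$ of \eqref{CP} satisfying
\begin{gather}
\label{H1}
\|\vec u(0)-\vec Q_\ell(0)\|_{\HHH}<\delta,\qquad E[u]+\ell\cdot P[u]\le E[Q_\ell]+\ell\cdot P[Q_\ell],\\
\label{H2}
\liminf_{t\to T_\pm(u)}\|(\partial_t+\ell\cdot\nabla)u(t)\|_{L^2}=0\quad\text{for both signs}
\end{gather}
is equal to $\tQ_\ell$ for some $\tQ\in\Sigma$.
\end{theo}

Here is an outline of the argument. We work in coordinates that move with velocity $\ell$ and have the same time slices as the original ones (Section \ref{S:prelim}). If Theorem \ref{T:local} fails, there are nonstationary solutions whose data lie at distances $d_n\to0$ from the orbit of $Q$ under $\MMM$. We subtract an almost closest point of the orbit and normalize, which gives unit vectors $g_n\in\HHH$.

Outside a wave cone the soliton has finite Strichartz norm, so the linearized equation describes the solution there during its whole life span (Section \ref{S:exterior}). Every exponential mode of the linearized equation leaves energy outside such a cone (Section \ref{S:stationary}). By \eqref{H2}, the components of $g_n$ along these modes must tend to $0$. The energy inequality then pushes $g_n$ into the kernel. By \eqref{ND} the kernel is tangent to the orbit, so the orbit contains points much closer than $d_n$, which is absurd (Section \ref{S:proof}).

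The proof in \cite{DKM16} goes through four stages that are not needed here:
\begin{itemize}
\item the Lorentz invariance of the class of solutions with the compactness property;
\item the construction of an auxiliary solution trapped near the orbit of $Q$;
\item its exponential convergence, obtained by modulation theory;
\item its asymptotic expansion.
\end{itemize}
That proof also relies on a theorem of Meshkov \cite{Meshkov89} on eigenfunctions. We prove the version that we need directly (Lemma \ref{L:eigen}), with a weighted energy in the tradition of Kato \cite{Kato59}.

\medskip

We close this introduction with the origin of the ideas and some related results. The central mechanism is due to \cite{DKM16}: an eigenfunction of $L_Q$ creates a channel of energy, which keeps $\partial_tu$ away from $0$. Jia, Liu, Schlag and Xu \cite{JLSX20} showed, for a defocusing equation with a potential, that the channel survives when a growing mode merely dominates the rest of the perturbation. Nonlinear exterior bounds near $W$ are deduced from linear ones in \cite{DKM20}. The exponential modes of a moving soliton and the associated coercivity of $E+\ell\cdot P$ appear in the works of Martel and Merle \cite{MaMe16} and Yuan \cite{Yuan20}. Improving an approximation along integrable elements of the kernel is a familiar device in geometric analysis, see \cite{AlAl81}.

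The closest recent argument is that of Chen, Holmer and Shen \cite[Theorem 1.4]{CHS5}. They show in dimension $5$ that a decomposition into radiation and one nondegenerate soliton along a sequence of times persists for all large times. They too use the Hessian of $E+\ell\cdot P$ and detect the growing modes on an exterior cone; they then integrate modulation equations. In dimension $3$, the same authors have proved the rigidity conjecture without assuming \eqref{ND}, by means of the estimates of their longer study of soliton resolution \cite[Corollary 1.6]{CHS3}. We keep \eqref{ND} and treat the three dimensions together. Apart from Proposition \ref{P:profiles}, we use only the local Cauchy theory and classical elliptic and spectral facts.

\begin{notations}
$\hdual$ is the dual of $\hdot$, and $\langle\cdot,\cdot\rangle$ denotes the $L^2$ pairing. An element $f$ of $\HHH$ is written $(f_0,f_1)$. The constants $C$ may depend on $N$, $\ell$, $Q$ and on the parameter $A$ introduced below. Note that $p>2$.
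\end{notations}

\section{Preliminaries on the Cauchy problem}
\label{S:prelim}

\subsection{Well-posedness}
A solution of \eqref{CP} on an interval $I$ satisfies $\vec u\in C(I,\HHH)$, $u\in L^p_{\loc}(I,L^{2p})$ and Duhamel's formula. In addition to uniqueness and the conservation laws, we need one fact from the local theory \cite{KeMe08}: if $\vec u_n(0)\to\vec u(0)$ in $\HHH$ and $u$ is global, then $T_\pm(u_n)\to\pm\infty$. We also need the Strichartz estimate \cite{GiVe95}: if $\partial_t^2v-\Delta v=G$ on $[0,T)$, then
\begin{equation}
\label{Strichartz}
\|v\|_{L^pL^{2p}}+\|\vec v\|_{L^\infty\HHH}\le C\big(\|\vec v(0)\|_{\HHH}+\|G\|_{L^1L^2}\big),
\end{equation}
with $C$ independent of $T\le\infty$.

\subsection{The moving frame}
Fix $\ell$ with $|\ell|<1$ and set
$$\tau=t/\gamma,\qquad y=\Gamma(x-t\ell),\qquad U(\tau,y)=u(t,x),\qquad \vec U=(U,\partial_\tau U).$$
Time slices are mapped to time slices, and $\vec u(0)\mapsto\vec U(0)$ is an isomorphism of $\HHH$. The facts recalled above therefore hold in the new variables as well. The chain rule gives $\partial_t+\ell\cdot\nabla_x=\gamma^{-1}\partial_\tau$ and turns \eqref{CP} into
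\begin{equation}
\label{NLW}
\Box U=F(U),\qquad \Box:=\gamma^{-2}\partial_\tau^2-2\,\ell\cdot\nabla\partial_\tau-\Delta.
\end{equation}
The solitary wave $Q_\ell$ becomes the stationary solution $U=Q$, and
\begin{equation}
\label{energy}
\gamma\big(E[u]+\ell\cdot P[u]\big)=\EEE(\vec U):=\frac1{2\gamma^2}\|\partial_\tau U\|_{L^2}^2+J(U).
\end{equation}

\subsection{Estimates outside a wave cone}
For $A>0$ and $\tau\ge0$, let
$$\Omega_A(\tau)=\big\{y\in\RR^N:\ |y|+\ell\cdot y>\tau-A\big\}.$$
For $0<T\le\infty$, define
\begin{gather*}
\|v\|_{S(T)}^p=\int_0^T\|v(\tau)\|^p_{L^{2p}(\Omega_A(\tau))}\,d\tau,\qquad
\|G\|_{\NNN(T)}=\int_0^T\|G(\tau)\|_{L^2(\Omega_A(\tau))}\,d\tau,\\
\|v\|_{X(T)}=\|v\|_{S(T)}+\sup_{0\le\tau<T}\|\partial_\tau v(\tau)\|_{L^2(\Omega_A(\tau))}.
\end{gather*}
Since $s=\tau-\ell\cdot y=\gamma(t-\ell\cdot x)$, the map $(t,x)\mapsto(s,y)$ is a Lorentz transformation. The points with $y\notin\Omega_A(\tau)$ thus form a forward light cone, namely $\{|y|\le s-A\}$. By finite speed of propagation, the part of a source lying in this cone has no effect outside it. Discarding that part and applying \eqref{Strichartz}, we obtain
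\begin{equation}
\label{ext_free}
\|v\|_{X(T)}\le C\big(\|\vec v(0)\|_{\HHH}+\|\Box v\|_{\NNN(T)}\big)
\end{equation}
whenever $\vec v\in C([0,T),\HHH)$ and $\Box v\in L^1_{\loc}([0,T),L^2)$.

\section{Stationary solutions and the linearized equation}
\label{S:stationary}
Throughout this section $Q\in\Sigma$ is fixed, $q=p|Q|^{p-1}$, and $L=L_Q=-\Delta-q$.

\subsection{Decay and invariances}
The elements of $\MMM$ are linear isometries of both $\hdot$ and $L^{p+1}$. Hence they preserve $J$ and $\Sigma$. The elements of $\Sigma$ are locally bounded \cite{Trudinger68}, and thus of class $C^2$. Applying this to $Q$ and to $\TTT Q$, we see that $q\in C^1$ and
\begin{equation}
\label{decay}
|Q(y)|\le C(1+|y|)^{2-N},\qquad 0\le q(y)\le C(1+|y|)^{-4}.
\end{equation}
In particular, multiplication by $q$ is bounded from $\hdot$ to $L^2$ and compact from $\hdot$ to $\hdual$.

The next lemma is the only place where \eqref{ND} is used.

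\begin{lemma}
\label{L:tangent}
Assume \eqref{ND} and let $Z\in\ZZZ_Q$. There are $\theta_\eps\in\MMM$ such that $\theta_\eps Q=Q+\eps Z+o(\eps)$ in $\hdot$ as $\eps\to0$.
\end{lemma}
\begin{proof}
Suppose first that $Z$ is one of the functions \eqref{generators}; it lies in $\hdot$ by \eqref{ND}. There is a strongly continuous one-parameter subgroup $(\theta_\eps)$ of $\MMM$ such that
$$\theta_\eps Q-Q=\int_0^\eps\theta_sZ\,ds.$$
For the first three types, take translations, rotations or dilations; the identity then holds pointwise. The fourth type equals $\TTT\partial_j\TTT Q$, and we conjugate by $\TTT$ the identity for the translates of $\TTT Q$. The integrand is continuous with values in $\hdot$, which gives the expansion.

In general $Z=c_1Z_1+\dots+c_mZ_m$, with each $Z_i$ in the list \eqref{generators}. If $(\theta^i_\eps)$ is the subgroup attached to $Z_i$, then $\theta_\eps=\theta^1_{c_1\eps}\cdots\theta^m_{c_m\eps}$ has the required property, by strong continuity.
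\end{proof}

\subsection{Asymptotics of the eigenfunctions}
\begin{lemma}
\label{L:eigen}
Let $\omega>0$ and let $Y\in H^2\setminus\{0\}$ satisfy $LY=-\omega^2Y$. Then
\begin{equation}
\label{upper}
|Y(y)|+|\nabla Y(y)|\le C|y|^{-\frac{N-1}2}e^{-\omega|y|},\qquad |y|\ge1.
\end{equation}
Moreover, the limit
$$V(\sigma)=\lim_{r\to\infty}r^{\frac{N-1}2}e^{\omega r}\,Y(r\sigma)$$
exists for almost every $\sigma\in\Sph$, and $V$ is a nonzero element of $L^2(\Sph)$.
\end{lemma}
\begin{proof}
After rescaling $Q$, we may suppose that $\omega=1$.

\EMPH{Step 1. Upper bound}
By elliptic regularity, $Y$ is of class $C^2$ and tends to $0$ at infinity. For $r=|y|>1$, the function $w=r^{-\frac{N-1}2}e^{-r}(1-1/r)$ satisfies
$$(L+1)w\ge r^{-\frac{N-1}2}e^{-r}\big(2r^{-2}-q\big).$$
For large $r$ the right-hand side is positive and $q<1$. The maximum principle gives $|Y|\le Cw$ there, and the interior gradient estimate completes the proof of \eqref{upper}.

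\EMPH{Step 2. Existence of the limit}
Let $\mu\ge0$ be a parameter, and let $\psi$ be the solution of $\psi''=(1+\mu r^{-2})\psi$ on $(0,\infty)$ such that $e^r\psi\to1$ at infinity. (It is $\sqrt{2r/\pi}\,K_\nu(r)$, where $K_\nu$ is the modified Bessel function and $\nu^2=\mu+1/4$.) The function $\psi$ is positive and $\kappa=-\psi'/\psi$ tends to $1$. Also $\kappa\ge1$, because $e^{-r}(\psi+\psi')$ is nondecreasing and tends to $0$. Put
$$z(r,\sigma)=\frac{r^{\frac{N-1}2}Y(r\sigma)}{\psi(r)},\qquad \Lambda=-\Delta_{\Sph}+\frac{(N-1)(N-3)}4\ge0,\qquad \bar q(r)=\max_{|y|=r}q(y).$$
In this proof, primes are $r$-derivatives, and $\|\cdot\|$, $\langle\cdot,\cdot\rangle$ refer to $L^2(\Sph)$. By \eqref{upper}, $z$ and $z'$ are bounded for $r\ge1$. The equation for $Y$ reads
$$z''=2\kappa z'+r^{-2}(\Lambda-\mu)z-qz.$$
Consequently, the quantity
$$D(r)=\langle(\Lambda-\mu)z,z\rangle-r^2\|z'\|^2$$
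satisfies
\begin{equation}
\label{Dprime}
D'=-(4\kappa r^2+2r)\|z'\|^2+2r^2\langle qz,z'\rangle\le-3r^2\|z'\|^2+r^2\bar q^{\,2}\|z\|^2.
\end{equation}
As $-r^2\|z'\|^2\le D+\mu\|z\|^2$, we deduce that $(e^{-3r}D)'\le C_\mu e^{-3r}\|z\|^2$. Since $D\ge-C_\mu r^2$ for $r\geq 1$, integration from $r$ to infinity gives
$$D(r)\ge-C_\mu\sup_{s\ge r}\|z(s)\|^2.$$
We now integrate \eqref{Dprime} itself and find, for every $R>0$,
\begin{equation}
\label{key}
3\int_R^\infty r^2\|z'\|^2\,dr\le D(R)+C_\mu\limsup_{r\to\infty}\|z(r)\|^2+\int_R^\infty r^2\bar q^{\,2}\|z\|^2\,dr.
\end{equation}
The right-hand side is finite by \eqref{decay}. By the Cauchy--Schwarz inequality, $z'(\cdot,\sigma)$ is integrable at infinity for almost every $\sigma$. Hence $z(r)$ converges almost everywhere, and in $L^2(\Sph)$ by dominated convergence. Its limit is $V$, whatever the value of $\mu$.

\EMPH{Step 3. The limit is not zero}
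Let $R_1\in(0,\infty]$ be the supremum of the radii $r$ such that $Y(r\,\cdot)\not\equiv0$. Since $r\bar q^{\,2}$ is integrable, we can fix $R\in(0,R_1)$, independent of $\mu$, such that
$$Y(R\,\cdot)\not\equiv0,\qquad\int_R^{R_1}r\bar q^{\,2}\,dr\le3.$$
Suppose that $V=0$. Then $\|z(r)\|^2\le r^{-1}\int_r^\infty s^2\|z'\|^2\,ds$, and $z$ vanishes for $r\ge R_1$. So the last term of \eqref{key} is at most the left-hand side, while the $\limsup$ is zero. It follows that $D(R)\ge0$, and therefore
$$\langle\Lambda Y(R\,\cdot),Y(R\,\cdot)\rangle\ge\mu\|Y(R\,\cdot)\|^2.$$
This cannot hold for all $\mu\ge0$.
\end{proof}

\subsection{Splitting of the energy space}
Since $q:\hdot\to L^2$ is bounded, the linearized equation
\begin{equation}
\label{LW}
\Box h=qh
\end{equation}
has, for each $f\in\HHH$, a unique global solution $h_f$ with $\vec h_f(0)=f$. Its flow preserves the Hessian of $\EEE$ at $(Q,0)$,
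$$B(f,g)=\langle Lf_0,g_0\rangle+\gamma^{-2}\langle f_1,g_1\rangle.$$

Since $q:\hdot\to\hdual$ is compact, the negative spectrum of $L$ in $L^2$ consists of finitely many eigenvalues of finite multiplicity. Let $\YYY$ be the sum of the corresponding eigenspaces and $k=\dim\YYY$. If $Y_1,\dots,Y_k$ is an orthonormal basis of $\YYY$ with $LY_j=-\omega_j^2Y_j$, the spectral theorem gives
$$\langle Lf_0,f_0\rangle\ge-\sum_j\omega_j^2\langle f_0,Y_j\rangle^2$$
for $f_0\in H^1$. By density and \eqref{upper}, this remains true for $f_0\in\hdot$. Thus
\begin{equation}
\label{index}
B\text{ is nonnegative on a subspace of }\HHH\text{ of codimension }k.
\end{equation}

Write $Y\in\YYY$ as a finite sum $\sum_\omega Y_\omega$, with $\omega>0$ and $LY_\omega=-\omega^2Y_\omega$. The functions
\begin{equation}
\label{modes}
\sum_\omega e^{\pm\omega(\tau-\ell\cdot y)}\,Y_\omega(y)
\end{equation}
solve \eqref{LW}. They have finite energy, by \eqref{upper} and because $|\ell|<1$. Their initial data are
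$$\Phi^\pm Y=\sum_\omega e^{\mp\omega\,\ell\cdot y}\,(Y_\omega,\pm\omega Y_\omega).$$
Let $\HHH^\pm=\Phi^\pm\YYY$, and let $\HHH^c$ be the orthogonal complement of $\HHH^++\HHH^-$ with respect to $B$. The flow of \eqref{LW} leaves these three closed subspaces invariant.

\begin{lemma}
\label{L:split}
We have $\HHH=\HHH^+\oplus\HHH^-\oplus\HHH^c$, with bounded projections $\pi^+,\pi^-,\pi^c$. Furthermore,
\begin{equation}
\label{coercive}
\|Lf_0\|_{\hdual}^2+\|f_1\|_{L^2}^2\le C\,B(f,f),\qquad f\in\HHH^c,
\end{equation}
and there is a constant $M$ such that
\begin{equation}
\label{bounded}
\sup_{\tau\ge0}\|\partial_\tau h_{f-\pi^+f}(\tau)\|_{L^2}\le M\|f\|_{\HHH},\qquad f\in\HHH.
\end{equation}
\end{lemma}
\begin{proof}
Two modes in \eqref{modes} whose growth rates do not add up to $0$ are orthogonal for $B$, since $B$ is conserved. In particular $B$ vanishes on $\HHH^+\times\HHH^+$ and on $\HHH^-\times\HHH^-$, and
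\begin{align*}
B(\Phi^+Y,\Phi^-Y)&=\sum_\omega\int\Big(|\nabla Y_\omega|^2-\omega^2|\ell|^2Y_\omega^2-qY_\omega^2-\gamma^{-2}\omega^2Y_\omega^2\Big)\\
&=-2\sum_\omega\omega^2\|Y_\omega\|_{L^2}^2,
\end{align*}
which is negative if $Y\ne0$. If $\Phi^+Y+\Phi^-Y'\in\HHH^c$, pairing with $\Phi^-Y$ and with $\Phi^+Y'$ yields $Y=Y'=0$. So the sum $\HHH^++\HHH^-$ is direct and $B$ is nondegenerate on it. This gives the splitting.

The same formula shows that $B$ is negative definite on the $k$-dimensional space $(\Phi^++\Phi^-)\YYY$. If some $f\in\HHH^c$ had $B(f,f)<0$, then $B$ would be negative definite on a space of dimension $k+1$, in contradiction with \eqref{index}. Hence $B\ge0$ on $\HHH^c$. For $f\in\HHH^c$ and $g\in\HHH$, the Cauchy--Schwarz inequality in $\HHH^c$ gives
$$|B(f,g)|=|B(f,\pi^cg)|\le C\,B(f,f)^{1/2}\|g\|_{\HHH},$$
which is \eqref{coercive}. Finally, \eqref{bounded} follows for the component in $\HHH^c$ from \eqref{coercive} and the conservation of $B$, and for the component in $\HHH^-$ from \eqref{modes}.
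\end{proof}

\subsection{Exterior energy of the growing modes}
\begin{lemma}
\label{L:channel}
If $\phi\in\HHH^+\setminus\{0\}$, then
$$\lim_{A\to\infty}\ \liminf_{\tau\to\infty}\|\partial_\tau h_\phi(\tau)\|_{L^2(\Omega_A(\tau))}=\infty.$$
\end{lemma}
\begin{proof}
Write $\phi=\Phi^+Y$ and keep only the nonzero components $Y_\omega$ of $Y$. Let $V_\omega\ne0$ be their limits from Lemma \ref{L:eigen}. For $\tau>A$, we parametrize $\Omega_A(\tau)$ by $y=r\sigma$, where
$$r=\frac{\tau-\eta}{1+\ell\cdot\sigma},\qquad \eta<A,\quad\sigma\in\Sph.$$
Then $\tau-\ell\cdot y=\eta+r$, and \eqref{modes} gives
$$\|\partial_\tau h_\phi(\tau)\|^2_{L^2(\Omega_A(\tau))}=\int_{-\infty}^A\int_{\Sph}\Big|\sum_\omega\omega e^{\omega\eta}\,r^{\frac{N-1}2}e^{\omega r}Y_\omega(r\sigma)\Big|^2\frac{d\sigma\,d\eta}{1+\ell\cdot\sigma}.$$
For fixed $(\eta,\sigma)$, $r$ tends to infinity with $\tau$. By Fatou's lemma, the lower limit of this integral is at least
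$$\frac12\int_{-\infty}^A\Big\|\sum_\omega\omega e^{\omega\eta}V_\omega\Big\|_{L^2(\Sph)}^2d\eta.$$
The last integrand tends to infinity as $\eta\to\infty$, since the term with the largest $\omega$ dominates the others.
\end{proof}

\section{Proof of the main result}
\label{S:proof}
The link between \eqref{NLW} and \eqref{LW} is the following proposition. Its proof, a routine perturbation argument, is given in Section \ref{S:exterior}.

\begin{prop}
\label{P:linearization}
Let $Q\in\Sigma$ and $A>0$. Let $Q_n\in\Sigma$ converge to $Q$ in $\hdot$, let $\eps_n>0$ tend to $0$, and let $(f_n)$ be bounded in $\HHH$. If $U_n$ are maximal solutions of \eqref{NLW} such that
$$\vec U_n(0)=(Q_n,0)+\eps_nf_n+o(\eps_n)\quad\text{in }\HHH,$$
then
$$\lim_{n\to\infty}\ \sup_{0\le\tau<T_+(U_n)}\big\|\eps_n^{-1}\partial_\tau U_n(\tau)-\partial_\tau h_{f_n}(\tau)\big\|_{L^2(\Omega_A(\tau))}=0.$$
\end{prop}

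\subsection{Reduction to the local statement}
We first check that Theorem \ref{T:local} implies Theorem \ref{T:main}. Let $u$ be as in Theorem \ref{T:main}. The norm in \eqref{H2} is invariant under scaling and translations, and it vanishes for $Q^\pm_\ell$. By Proposition \ref{P:profiles}, $u$ satisfies \eqref{H2}, and so does each $u_n^\pm$.

Say that $Q^+$ is nondegenerate; the other case is identical. All the $u_n^+$ have the same energy and momentum, which are therefore those of $Q^+_\ell$. Thus, for large $n$, $u_n^+$ satisfies \eqref{H1} with $Q=Q^+$. By Theorem \ref{T:local} it is a solitary wave of velocity $\ell$. The set of these waves is stable under scaling and space-time translations, so it contains $u$.\qed

\subsection{Proof of Theorem \ref{T:local}}
Suppose that no $\delta$ works. In the moving frame, and in view of \eqref{energy}, we obtain maximal solutions $U_n$ of \eqref{NLW}, none of which is an element of $\Sigma$, such that
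\begin{gather}
\label{C1}
\vec U_n(0)\to(Q,0)\text{ in }\HHH,\qquad\EEE(\vec U_n(0))\le J(Q),\\
\label{C2}
\liminf_{\tau\to T_\pm(U_n)}\|\partial_\tau U_n(\tau)\|_{L^2}=0\quad\text{for each }n\text{ and both signs}.
\end{gather}
Let
$$d_n=\inf_{\theta\in\MMM}\big\|\vec U_n(0)-(\theta Q,0)\big\|_{\HHH}.$$
Then $d_n\to0$. The closure of the orbit $\MMM Q$ is contained in $\Sigma$, so $d_n>0$ by uniqueness. Choose $\theta_n\in\MMM$ such that, with $Q_n=\theta_nQ$,
\begin{equation}
\label{def_gn}
\vec U_n(0)=(Q_n,0)+\eps_ng_n,\qquad\|g_n\|_{\HHH}=1,\qquad d_n\le\eps_n\le2d_n.
\end{equation}
Note that $Q_n\to Q$ in $\hdot$.

\EMPH{Step 1. The exponential modes}
We claim that $\pi^+g_n\to0$. Otherwise, since $\HHH^+$ has finite dimension, $\pi^+g_n\to\phi\ne0$ along a subsequence. Let $M$ be as in \eqref{bounded}. By Lemma \ref{L:channel}, we can fix $A$ and then $T$ such that
$$\|\partial_\tau h_\phi(\tau)\|_{L^2(\Omega_A(\tau))}\ge M+2,\qquad\tau\ge T.$$
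Put $f_n=\phi+(g_n-\pi^+g_n)$, so that $f_n-g_n\to0$. By \eqref{bounded},
$$\|\partial_\tau h_{f_n}(\tau)\|_{L^2(\Omega_A(\tau))}\ge2,\qquad\tau\ge T.$$
For large $n$ we have $T_+(U_n)>T$, and Proposition \ref{P:linearization} yields
$$\|\partial_\tau U_n(\tau)\|_{L^2}\ge\eps_n,\qquad T\le\tau<T_+(U_n).$$
This contradicts \eqref{C2}, whether $T_+(U_n)$ is finite or not.

Reversing time changes $\ell$ into $-\ell$, preserves $B$ and exchanges the two families in \eqref{modes}. The same argument therefore shows that $\pi^-g_n\to0$.

\EMPH{Step 2. The dispersive part}
The functional $J$ is of class $C^2$ on $\hdot$, with $J'(Q_n)=0$ and $J(Q_n)=J(Q)$. By \eqref{C1} and Taylor's formula,
$$0\ge\EEE(\vec U_n(0))-\EEE(Q_n,0)=\frac{\eps_n^2}2\big(B(g_n,g_n)+o(1)\big).$$
By Step 1, $g_n-\pi^cg_n\to0$, so that $\limsup B(\pi^cg_n,\pi^cg_n)\le0$. Writing $g_n=(g_{n,0},g_{n,1})$, we deduce from \eqref{coercive} that
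\begin{equation}
\label{almost_kernel}
\|L_Qg_{n,0}\|_{\hdual}+\|g_{n,1}\|_{L^2}\to0.
\end{equation}

\EMPH{Step 3. The kernel}
The operators $L_{Q_n}=J''(Q_n)$ converge to $L_Q$ in norm, as maps from $\hdot$ to $\hdual$. Since $\theta_n$ is a linear isometry preserving $J$, \eqref{almost_kernel} gives
$$\big\|L_Q\theta_n^{-1}g_{n,0}\big\|_{\hdual}=\big\|L_{Q_n}g_{n,0}\big\|_{\hdual}\to0.$$
Now $L_Q$ is a compact perturbation of the isomorphism $-\Delta:\hdot\to\hdual$. Hence, along a subsequence, the bounded sequence $\theta_n^{-1}g_{n,0}$ converges in $\hdot$ to some $Z\in\ZZZ_Q$. By \eqref{def_gn} and \eqref{almost_kernel},
$$\vec U_n(0)=\big(\theta_n(Q+\eps_nZ),0\big)+o(\eps_n)\quad\text{in }\HHH.$$
By Lemma \ref{L:tangent}, $Q+\eps_nZ$ is within $o(\eps_n)$ of the orbit $\MMM Q$, and so is its image under $\theta_n$. Thus $d_n=o(\eps_n)$, which contradicts \eqref{def_gn}.\qed

\section{Linearization outside a wave cone}
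\label{S:exterior}
It remains to prove Proposition \ref{P:linearization}. We use the norms of Section \ref{S:prelim}, with $A$ fixed.

\EMPH{Step 1. The linear estimate}
On $\Omega_A(\tau)$ we have $|y|\ge(\tau-A)/2$. By \eqref{decay},
$$\|Q\|^p_{L^{2p}(\Omega_A(\tau))}\le C(1+\tau)^{-\frac{N+4}2},$$
so that $\|Q\|_{S(\infty)}<\infty$. We claim that, for $v$ as in \eqref{ext_free} and with $C$ independent of $T$,
\begin{equation}
\label{ext_pot}
\|v\|_{X(T)}\le C\big(\|\vec v(0)\|_{\HHH}+\|\Box v-qv\|_{\NNN(T)}\big).
\end{equation}
Call $a$ the sum in parentheses. Given $\beta>0$, choose $0=\tau_0<\dots<\tau_m=\infty$ so that the part of the $S$ norm of $Q$ coming from each $[\tau_j,\tau_{j+1})$ is at most $\beta$. Fix $T'<T$, and let $b_j=\|v\|_{X(\min(\tau_j,T'))}$, with $b_0=0$. These numbers are finite, and \eqref{ext_free} and H\"older's inequality give
$$b_{j+1}\le Ca+C\|Q\|_{S(\infty)}^{p-1}\,b_j+C\beta^{p-1}b_{j+1}.$$
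We fix $\beta$ with $C\beta^{p-1}\le1/2$. Then $b_m\le Ca$ by induction, and \eqref{ext_pot} follows on letting $T'\to T$.

\EMPH{Step 2. The solutions stay close to $Q$}
Let $T_n=T_+(U_n)$ and $v_n=U_n-Q$. Then $\vec v_n(0)\to0$, and
$$|\Box v_n-qv_n|=|F(Q+v_n)-F(Q)-F'(Q)v_n|\le C\big(|Q|^{p-2}v_n^2+|v_n|^p\big).$$
By \eqref{ext_pot} and H\"older's inequality, for $T<T_n$,
$$\|v_n\|_{S(T)}\le C\big(\|\vec v_n(0)\|_{\HHH}+\|v_n\|_{S(T)}^2+\|v_n\|_{S(T)}^p\big).$$
The left-hand side is continuous in $T$ and vanishes at $T=0$. A continuity argument gives $\|v_n\|_{S(T_n)}\to0$. The same reasoning applies to the stationary solutions $Q_n$. Hence $w_n=|U_n-Q|+|Q_n-Q|$ satisfies $\|w_n\|_{S(T_n)}\to0$.

\EMPH{Step 3. The normalized difference}
Let $k_n=(U_n-Q_n)/\eps_n$. Its $S(T_n)$ norm is finite for large $n$ by Step 2, and $\vec k_n(0)=f_n+o(1)$. By the mean value theorem,
$$|\Box k_n-qk_n|=\big|\eps_n^{-1}\big(F(U_n)-F(Q_n)\big)-F'(Q)k_n\big|\le C\big(|Q|+w_n\big)^{p-2}w_n|k_n|.$$
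Therefore
$$\|\Box k_n-qk_n\|_{\NNN(T_n)}\le o(1)\,\|k_n\|_{S(T_n)}.$$
By \eqref{ext_pot}, $\|k_n\|_{S(T_n)}$ is bounded, so the left-hand side tends to $0$. A last application of \eqref{ext_pot}, to $k_n-h_{f_n}$, shows that $\|k_n-h_{f_n}\|_{X(T_n)}\to0$. Since $\partial_\tau k_n=\eps_n^{-1}\partial_\tau U_n$, the proposition is proved.\qed

\end{document}
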